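\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\MEXIT}{\emph{MEXIT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{MEXIT from finitely many events:\\
A short existence proof for maximal un-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total variation distance between the histories of two random processes
limits the probability that a coupling can keep them equal up to a given time.
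A \MEXIT\ coupling attains this limit at all times at once. Such couplings are
known to exist in discrete time on Polish state-spaces, and in continuous time
for real-valued c\`adl\`ag processes. We give one short proof covering both
results. A greedy matching solves the problem for finitely many events, and
compactness of the set of couplings does the rest. No regular conditional
probabilities or approximations of paths are needed, and the state-space may be
any Polish space in continuous time as well.
\end{abstract}

\noindent
\textsc{finite intersection property; Fr\'echet class; maximal agreement
coupling; meet measure; MEXIT; nested events; un-coupling.}

\section{Introduction}

To couple two random processes is to realize them on one probability space, so
that their laws can be compared path by path (\citet{Thorisson}). The
traditional goal is to make the paths merge early. The \emph{maximal couplings}
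of \citet{Griffeath}, \citet{Pitman} and \citet{Goldstein} do this as well as
total variation permits, and \citet{SS} treat continuous time. One may instead
ask that the paths separate late. For any single horizon, the best probability
of agreement is delivered by a maximal coupling of the two histories. The
difficulty is to find one coupling which is best for \emph{every} horizon.
\citet{Vollering} calls this a \emph{maximal agreement coupling}, while
\citet*{EKRR} call it a \MEXIT\ (``maximal exit'') coupling.

Both of these papers prove existence. \citet{Vollering} works in discrete time
on a Polish state-space. He splits each law recursively according to the time
of separation, and joins the pieces by means of regular conditional
probabilities. \citet{EKRR} give an explicit recursion for countable
state-spaces, an induction with conditional probability kernels for Polish
state-spaces, and an application of Kolmogorov's theorem for unbounded time.
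From there they reach real-valued c\`adl\`ag processes by discretizing time,
proving convergence of the discretized paths in a Skorokhod-type metric,
extracting a weak limit, and smoothing the paths to show that the limit is
still maximal. In related work, \citet{Jaffe} studies couplings which are
optimal for a single equivalence relation, and \citet{HJ} give an explicit
\MEXIT\ construction for Brownian motions with drift.

In this note we derive all the existence theorems of \citet{EKRR} from two
short lemmas. The idea is to leave the two path laws untouched, and to ask for
agreement on only finitely many \emph{events} at a time. \citet{Vollering}
observes that, for an increasing filtration, one cannot argue by induction
downwards from the largest $\sigma$-algebra. For finitely many events one can
(Lemma~\ref{lem:nested}). Moreover, because the marginals stay fixed, each such
finite requirement defines a closed subset of a compact set of couplings
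(Lemma~\ref{lem:compact}). The requirements can therefore all be met together
(Theorem~\ref{thm:main}).

Neither lemma is new in substance. The first is the leaves-to-root matching
behind the formula for optimal transport on a tree (see \citet{EM},
\citet{Kloeckner} and \citet{MV}), and is akin to the successive removal of
common mass in the classical construction of maximal couplings. The second is
standard in optimal transport (compare \citet[Chapter~4]{Villani}), and weak
compactness also drives the continuous-time argument of \citet{EKRR}. Our
contribution is the way they are combined. Both are proved in full below.

\section{An example: three coin flips}

We illustrate the matching with the example of \citet{EKRR}, in which $X^+$ is
a sequence of fair coin flips and $X^-$ is a sequence of flips with
probability $0.4$ of heads. For three flips, start by pairing as much mass as
possible between identical sequences. This uses mass $0.852$, and leaves the
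following.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
 & HHH & HHT & HTH & HTT & THH & THT & TTH & TTT\\
\hline
$X^+$ & 0.061 & 0.029 & 0.029 & 0 & 0.029 & 0 & 0 & 0\\
$X^-$ & 0 & 0 & 0 & 0.019 & 0 & 0.019 & 0.019 & 0.091\\
\hline
\end{tabular}
\end{center}
Next pair leftover sequences which share their first two flips: mass $0.019$
beginning with HT, and $0.019$ beginning with TH. Then pair those which share
their first flip: mass $0.01$ beginning with T. Pair the remaining $0.1$
arbitrarily. The probabilities of agreement for three, two and one flips are
$0.852$, $0.89$ and $0.9$, and each is the largest possible. The early steps
cost nothing at the shorter horizons, because they remove \emph{equal} amounts
from the two laws on every shorter history.

\section{\MEXIT\ for finitely many events}\label{sec:finite}

Let $\mu^+$ and $\mu^-$ be finite measures of equal total mass on a measurable
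space $(\Omega,\F)$. A \emph{coupling} is a measure $m$ on
$(\Omega\times\Omega,\F\otimes\F)$ with marginals $\mu^+$ and $\mu^-$. Every
coupling satisfies $m(B\times B)\le\mu^+(B)\wedge\mu^-(B)$ for $B\in\F$.

\begin{lem}[Matching nested events]\label{lem:nested}
Let $\A$ be a finite family of events, any two of which are either nested or
disjoint. Then there is a coupling $m$ such that
\begin{equation}\label{eq:nested}
 m(B\times B)\quad=\quad\mu^+(B)\wedge\mu^-(B)\qquad\text{for all }B\in\A\,.
\end{equation}
\end{lem}

\begin{proof}
For an event $A$, put
\[
 \gamma_A\quad=\quad\frac{\mu^+|_A\otimes\mu^-|_A}{\mu^+(A)\vee\mu^-(A)}\,,
\]
with $\gamma_A=0$ if the denominator vanishes. This measure is carried by
$A\times A$, has mass $\mu^+(A)\wedge\mu^-(A)$, and has marginals dominated by
$\mu^+$ and $\mu^-$.

We use induction on the size of $\A$. If $\A$ is empty, take
$m=\gamma_\Omega$. Otherwise let $A\in\A$ be minimal under inclusion, and let
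$\nu^\pm$ be what is left of $\mu^\pm$ after subtracting the marginals of
$\gamma_A$. These measures have equal mass, so by induction they have a
coupling $m'$ with $m'(B\times B)=\nu^+(B)\wedge\nu^-(B)$ for
$B\in\A\setminus\{A\}$. The same equation holds for $B=A$, since
$\nu^+(A)\wedge\nu^-(A)=0$.

Now $m=\gamma_A+m'$ is a coupling of $\mu^+$ and $\mu^-$. Each $B\in\A$ either
contains $A$ or is disjoint from it, so $\gamma_A(B\times B)$,
$\gamma_A(B\times\Omega)$ and $\gamma_A(\Omega\times B)$ have a common value
$c$. Hence
\[
 m(B\times B)\quad=\quad c+(\mu^+(B)-c)\wedge(\mu^-(B)-c)
 \quad=\quad\mu^+(B)\wedge\mu^-(B)\,.\qedhere
\]
\end{proof}

\section{\MEXIT\ for general random processes}\label{sec:general}

From now on $\Omega$ is a Polish space (to be thought of as a space of paths),
$\F$ is its Borel $\sigma$-algebra, and $\mu^\pm$ are probability measures. We
write $\Pi$ for their Fr\'echet class, that is, the set of all their
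couplings, with the topology of weak convergence.

\subsection{Agreement and the meet measure}

For a $\sigma$-algebra $\G\subseteq\F$, the pairs which \emph{agree on} $\G$
form the set
\[
 \Delta(\G)\quad=\quad
 \{(x,y):\one_A(x)=\one_A(y)\text{ for all }A\in\G\}\,.
\]
If $\G$ is finite, then $\Delta(\G)$ is the disjoint union of the squares
$A\times A$ over the atoms $A$ of $\G$. In general it is enough to test
agreement on generators of $\G$, because the sets $A$ with
$\one_A(x)=\one_A(y)$ form a $\sigma$-algebra. Thus if
$\G=\sigma(C_1,C_2,\ldots)$ is countably generated, then
\begin{equation}\label{eq:decrease}
 \Delta(\sigma(C_1,\ldots,C_n))\quad\downarrow\quad\Delta(\G)
 \qquad\text{as }n\to\infty\,,
\end{equation}
and in particular $\Delta(\G)$ is measurable.

Let $(\F_t)_{t\in T}$ be a family of countably generated
sub-$\sigma$-algebras of $\F$. The \emph{meet measure} $\hat\mu_t$ is the
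largest measure on $\F_t$ dominated there by both $\mu^+$ and $\mu^-$. (Its
density is the minimum of the two $\F_t$-measurable densities with respect to
$\mu^++\mu^-$.) Its mass is one minus the total variation distance on $\F_t$.
For $m\in\Pi$ and $A\in\F_t$, the sets $\Delta(\F_t)\cap(A\times\Omega)$ and
$\Delta(\F_t)\cap(\Omega\times A)$ coincide, so their $m$-measure is at most
$\mu^+(A)$ and at most $\mu^-(A)$. This yields the coupling inequality
\begin{equation}\label{eq:ineq}
 m\bigl(\Delta(\F_t)\cap(A\times\Omega)\bigr)\quad\le\quad\hat\mu_t(A)
 \qquad\text{for all }A\in\F_t\,.
\end{equation}

\begin{defn}[\MEXIT\ coupling]
A coupling $m\in\Pi$ is a \MEXIT\ coupling for $(\F_t)_{t\in T}$ if
\eqref{eq:ineq} is an equality for all $t\in T$ and all $A\in\F_t$.
\end{defn}

Both sides of \eqref{eq:ineq} are finite measures in $A$. So it suffices to
compare total masses, and to check that
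\begin{equation}\label{eq:goal}
 m(\Delta(\F_t))\quad\ge\quad\hat\mu_t(\Omega)\qquad\text{for all }t\in T\,.
\end{equation}

\subsection{Compactness of the Fr\'echet class}

We use two textbook facts about Polish spaces
\citep[Theorems 1.1, 1.3 and 5.1]{Billingsley}. Every probability measure is
regular and tight; and a tight family of probability measures is relatively
compact for weak convergence (Prokhorov's theorem).

\begin{lem}\label{lem:compact}
The space $\Pi$ is compact, and $m\mapsto m(A\times B)$ is continuous on $\Pi$
for all $A,B\in\F$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Choose compact sets $K^\pm$ with $\mu^\pm(K^\pm)>1-\eps$. Then
$m(K^+\times K^-)>1-2\eps$ for all $m\in\Pi$, so $\Pi$ is tight. It is also
closed, since taking marginals is weakly continuous. Hence it is compact.

By regularity and Urysohn's lemma, there are continuous $f,g:\Omega\to[0,1]$
with $\int|f-\one_A|\,d\mu^+<\eps$ and $\int|g-\one_B|\,d\mu^-<\eps$. Then
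\[
 \Bigl|\,m(A\times B)-\int f(x)g(y)\,m(dx,dy)\Bigr|\quad<\quad2\eps
 \qquad\text{for all }m\in\Pi\,.
\]
Thus $m\mapsto m(A\times B)$ is a uniform limit of continuous functions.
\end{proof}

\subsection{All times at once}

\begin{thm}\label{thm:main}
Let $\mu^+$ and $\mu^-$ be probability measures on a Polish space. Every
family $(\F_t)_{t\in T}$ of countably generated Borel sub-$\sigma$-algebras
which is totally ordered by inclusion admits a \MEXIT\ coupling.
\end{thm}

\begin{proof}
For $t\in T$ and a \emph{finite} $\sigma$-algebra $\G\subseteq\F_t$, set
\[
 \Pi(t,\G)\quad=\quad\{m\in\Pi:\ m(\Delta(\G))\ge\hat\mu_t(\Omega)\}\,.
\]
Since $\Delta(\G)$ is a finite disjoint union of squares, this set is closed
by Lemma~\ref{lem:compact}.

Take finitely many such sets $\Pi(t_i,\G_i)$, numbered so that
$\F_{t_1}\subseteq\cdots\subseteq\F_{t_n}$. The finite $\sigma$-algebras
$\HH_i=\sigma(\G_1,\ldots,\G_i)\subseteq\F_{t_i}$ increase with $i$, so any
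two of their atoms are nested or disjoint. Applied to all these atoms,
Lemma~\ref{lem:nested} gives $m\in\Pi$ such that, for each $i$,
\[
 m(\Delta(\G_i))\ \ge\ m(\Delta(\HH_i))
 \ =\ \sum_A\mu^+(A)\wedge\mu^-(A)
 \ \ge\ \sum_A\hat\mu_{t_i}(A)\ =\ \hat\mu_{t_i}(\Omega)\,,
\]
where $A$ runs over the atoms of $\HH_i$. So the closed sets $\Pi(t,\G)$ have
the finite intersection property, and by compactness some $m$ belongs to all
of them. By \eqref{eq:decrease}, this $m$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Discrete and continuous time}

It remains to name the $\sigma$-algebras. Let $E$ be a Polish state-space. In
discrete time take $\Omega=E^{\{0,1,2,\ldots\}}$, and in continuous time take
the space $\Omega$ of c\`adl\`ag paths $[0,\infty)\to E$. In each case
$\Omega$ has a Polish topology whose Borel $\sigma$-algebra is generated by
the coordinates $x(s)$. For c\`adl\`ag paths this is
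\citet[Chapter~3, Theorem~5.6 and Proposition~7.1]{EK}, and no other property
of the Skorokhod topology is needed. Processes with a finite horizon are
included by freezing their paths at that horizon.

\begin{cor}\label{cor:processes}
Let $X^+$ and $X^-$ be $E$-valued random processes, either in discrete time,
or in continuous time with c\`adl\`ag paths. They can be coupled so that,
simultaneously for every $t$ and for both $J=[0,t]$ and $J=[0,t)$,
\begin{equation}\label{eq:processes}
 \Prob{X^+_s=X^-_s\text{ for all times }s\in J}\quad=\quad
 1-\bigl\|\mathcal{L}(X^+|_J)-\mathcal{L}(X^-|_J)\bigr\|_{\mathrm{TV}}\,,
\end{equation}
where $\|\mu-\nu\|_{\mathrm{TV}}=\sup_A|\mu(A)-\nu(A)|$. On this event, the
common history has as its sub-probability law the meet
$\mathcal{L}(X^+|_J)\wedge\mathcal{L}(X^-|_J)$. The un-coupling time
$\tau=\inf\{s:X^+_s\ne X^-_s\}$ stochastically dominates that of every other
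coupling.
\end{cor}

\begin{proof}
Let $\mu^\pm$ be the laws of $X^\pm$ on $\Omega$, and let
$\F_J=\sigma(x(s):s\in J)$. These $\sigma$-algebras are totally ordered by
inclusion. By right-continuity, $\F_J$ is generated by the countably many
events $\{x(s)\in U\}$, where $U$ belongs to a countable base of $E$ and the
time $s\in J$ is rational or equal to $t$. Also
$\Delta(\F_J)=\{(x,y):x|_J=y|_J\}$. So Theorem~\ref{thm:main} gives the first
two assertions. The last follows from \eqref{eq:ineq}, because $\{\tau\ge t\}$
is the event of agreement on $[0,t)$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:processes} contains the existence results for Polish
state-spaces and for continuous time in \citet[Sections 4.2 and 4.3]{EKRR}.
For their Section~3, let $E$ be countable, and write $[\mathbf{s}]$ for the
set of paths beginning with the history $\mathbf{s}=(s_0,\ldots,s_n)$. The
numbers $r(\mathbf{s},\mathbf{s}')=m([\mathbf{s}]\times[\mathbf{s}'])$ have
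the required row sums, column sums and inheritance property, by additivity of
$m$. Equality in \eqref{eq:ineq} for $A=[\mathbf{s}]$ reads
$r(\mathbf{s},\mathbf{s})=\mu^+([\mathbf{s}])\wedge\mu^-([\mathbf{s}])$, which
is their \MEXIT\ equation. A common starting point is not needed.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} is indifferent to the direction of time. Applied to the
decreasing family $\sigma(x(s):s\ge t)$, it gives a coupling which maximizes
$\Prob{X^+_s=X^-_s\text{ for all }s\ge t}$ for every $t$. This recovers the
existence of classical maximal couplings, in both discrete and continuous
time.
\end{rem}

\section{Conclusion}

We have shown that the existence of \MEXIT\ couplings reduces to a statement
about finitely many nested events, which is settled by matching mass in the
smallest events first. Compactness of the Fr\'echet class then deals in a
single step with general state-spaces, unbounded horizons and continuous time.

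For finitely many states and time-steps the proof is an algorithm. In general
it establishes existence only, and the constructions of \citet{Vollering},
\citet{EKRR} and \citet{HJ} remain the place to look for explicit descriptions
of the coupled processes.

\end{document}
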